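\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\cF}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\newcommand{\fdd}{\overset{\rm f.d.d.}{\longrightarrow}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Var}{Var}

\title{A short proof of the critical stable limit theorem\\ for functionals of linear processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a linear process $X_n=\sum_{j\ge1}j^{-\beta}\ell(j)\eps_{n-j}$ whose innovations are attracted to an $\alpha$-stable law. For $1<\alpha<2$ and $\beta=1$, Xiong, Xu and Yu proved that the normalized partial sums of $K(X_n)$ converge to a stable L\'evy process. We give a short proof under the same hypotheses. One conditioning and one Taylor expansion compare these sums directly, in $L^1$, with the partial sums of the innovations. We also give short derivations of their three Gaussian limit theorems on the curve $\alpha\beta=2$.
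\end{abstract}

\section{Introduction}

Let $\{\eps_n\}_{n\in\mathbb Z}$ be independent copies of a random variable $\eps$. We study the linear process and the partial sums
\begin{equation}\label{lp}
X_n=\sum_{j=1}^\infty a_j\eps_{n-j},\qquad S_N=\sum_{n=1}^N\big[K(X_n)-\E K(X_n)\big].
\end{equation}
Here $a_j=j^{-\beta}\ell(j)$ and, as $x\to\infty$,
\begin{equation}\label{tail}
\P(\eps\le -x)=(\sigma_1+o(1))x^{-\alpha}h(x),\qquad \P(\eps>x)=(\sigma_2+o(1))x^{-\alpha}h(x).
\end{equation}
The functions $\ell$ and $h$ are positive and slowly varying, $0<\alpha\le2$, and $\sigma_1,\sigma_2\ge0$ are not both zero. We take $\eps$ centered if $\alpha>1$ and symmetric if $\alpha=1$. The series in \eqref{lp} then converges almost surely when $\alpha\beta>1$.

Away from two boundaries, the behavior of $S_N$ has long been understood.
\begin{itemize}
\item If $\alpha\beta>2$, the limit is Gaussian and the scale is $\sqrt N$ \cite{Hsing,PT,Wu}.
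\item If $1<\alpha\beta<2$, the limit is $\alpha$-stable for $\beta<1$ \cite{KS} and $\alpha\beta$-stable for $\beta>1$ \cite{Honda,Sur}. Slowly varying factors are treated in \cite{LXX}.
\end{itemize}
Xiong, Xu and Yu \cite{XXY} settled the boundaries, which they call Region~I ($1<\alpha<2$, $\beta=1$) and Region~II ($\alpha\beta=2$, $\beta\ge1$). For $K(x)=x$ and $\beta=1$, see \cite{Xu} and its recent refinement \cite{Yu}. Our main purpose is to give a simpler proof of the theorem in Region~I. We also reprove the theorems in Region~II.

The following hypotheses from \cite{XXY} are in force throughout. We write $\phi_\eps(u)=\E e^{\iota u\eps}$ with $\iota=\sqrt{-1}$.
\begin{enumerate}
\item[({\bf A1})] $K:\R\to\R$ belongs to $L^1(\R)\cap L^2(\R)$.
\item[({\bf A2})] For some $c_0,\delta_0>0$, we have $|\phi_\eps(u)|\le c_0/(1+|u|^{\delta_0})$ on $\R$.
\end{enumerate}
Put $K_\infty(x)=\E K(X_1+x)$. Let $H=h$ if $\alpha<2$. If $\alpha=2$, let $H$ be the normalized truncated second moment,
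\begin{equation}\label{H}
H(x)=\frac{\E[\eps^2\wedge x^2]}{\sigma_1+\sigma_2}\sim\frac{\E[\eps^2;|\eps|\le x]}{\sigma_1+\sigma_2}.
\end{equation}
Let $b_N>0$ be a regularly varying sequence of index $1/\alpha$ with $b_N^\alpha\sim NH(b_N)$. In \cite{XXY} it is written $N^{1/\alpha}H_\alpha^{1/\alpha}(N)$. The symbol $\fdd$ denotes convergence of finite-dimensional distributions in $t\ge0$ as $N\to\infty$, and $W$ is a standard Brownian motion.

\medskip
\noindent{\bf Region I. $1<\alpha<2$ and $\beta=1$.}\\
By \cite[Theorem 2.6.5]{IL}, there are constants $\sigma>0$ and $D$ such that
\[
\ln\phi_\eps(u)=-(\sigma+o(1))|u|^\alpha h(1/|u|)(1-\iota D\sgn u)\qquad\text{as }u\to0.
\]
Let $Z^\alpha$ be the L\'evy process with $\E e^{\iota uZ^\alpha_t}=\exp\{-t\sigma|u|^\alpha(1-\iota D\sgn u)\}$. The expansion gives the classical limit
\begin{equation}\label{iid}
b_N^{-1}U_{[Nt]}\fdd Z^\alpha_t,\qquad\text{where } U_M=\eps_1+\dots+\eps_M.
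\end{equation}
Set $L(N)=\sum_{j=1}^Na_j$ and $L(0)=0$, and interpolate linearly between integers.

\begin{theorem}[{\cite[Theorem 1.1]{XXY}}]\label{thm1}
Let $1<\alpha<2$ and $\beta=1$, and put
\[
A_N=\inf\big\{x>0:\ x\ge b_N\big(L(N)-L(x)\big)\big\}.
\]
Then $A_N^{-1}S_{[Nt]}\fdd K_\infty'(0)Z^\alpha_t$.
\end{theorem}

\begin{remark}
(1) We prove the stronger statement that, for every $t>0$,
\begin{equation}\label{L1}
\E\big|A_N^{-1}S_{[Nt]}-K_\infty'(0)\,b_N^{-1}U_{[Nt]}\big|\longrightarrow0.
\end{equation}

(2) The only earlier proof we know is that of \cite{XXY}. It first replaces $K(X_n)$ by a series of nonlinear functions of single innovations, using the Fourier estimate \cite[Proposition 3.1]{LXX}. It then splits the resulting sum into eight pieces, and estimates two more to obtain independent increments.

We do not make this replacement. We average out the $m\sim A_N$ most recent innovations, and expand the resulting smooth function of the \emph{whole} remaining sum $\sum_{j>m}a_j\eps_{n-j}$. The Taylor remainder has $L^1$ norm $o(A_N/N)$, so it can be summed over $n$ by the triangle inequality, with no analysis of its dependence.

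(3) The normalization $A_N$, and the insight that only lags beyond $A_N$ act linearly, are due to \cite{XXY}. The smoothed functions and martingale projections used below go back to Ho and Hsing \cite{HH96,HH97}.
\end{remark}

\noindent{\bf Region II. $\alpha\beta=2$ and $\beta\ge1$, scales larger than $\sqrt N$.}\\
The first result here requires more regularity of $\ell$.
\begin{enumerate}
\item[({\bf T1})] $\ell(x)=\sigma_0\exp\int_1^x\eta(s)s^{-1}ds$ with $\sigma_0>0$, and $|\eta(s)|\le(\ln s)^{-\kappa}$ for some $\kappa>1/2$ and all large $s$.
\end{enumerate}
Then $R(x)=x^{1/\beta}\ell^{1/\beta}(x^{1/\beta})$ is continuous and strictly increasing on some half-line $(x_0,\infty)$, $x_0>0$. Put $R^\leftarrow(x)=\inf\{s>x_0:R(s)\ge x\}$ and
\[
Q(x)=\frac{h(R^\leftarrow(x))}{R^\leftarrow(x)^\alpha},\qquad \overline H(x)=\int_0^xsQ(s)\,ds,\qquad C_K^\pm=\int_0^\infty\big(K_\infty(\pm s^{-\beta})-K_\infty(0)\big)ds.
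\]
The function $Q$ is regularly varying of index $-2$.

\begin{theorem}[{\cite[Theorem 1.2]{XXY}}]\label{thm2}
Suppose that {\rm(a)} $\alpha\beta=2$, $\beta>1$, or {\rm(b)} $\alpha=2$, $\beta=1$, $K_\infty'(0)=0$. Assume {\rm({\bf T1})} and $\overline H(x)\to\infty$, and let $A_N\to\infty$ satisfy $A_N^2\sim N\overline H(A_N)$. Then $A_N^{-1}S_{[Nt]}\fdd\gamma W_t$, where $\gamma^2=2\big(\sigma_2|C_K^+|^2+\sigma_1|C_K^-|^2\big)$.
\end{theorem}

At the endpoint $\alpha=2$, $\beta=1$, a general $K$ is covered under the next condition.
\begin{enumerate}
\item[({\bf T2})] For $0<y<1$, as $x\to\infty$, $L(x^y)/L(x)\to g_L(y)<1$ and $h(x^y)/h(x)\to g_h(y)>0$, with $g_L$ and $g_h$ continuous.
\end{enumerate}

\begin{theorem}[{\cite[Theorem 1.3]{XXY}}]\label{thm3}
Let $\alpha=2$ and $\beta=1$, assume {\rm({\bf T2})}, and put $A_N=b_NL(N)$. Then $\sum_ja_jH^{1/2}(1/a_j)=\infty$ and $A_N^{-1}S_{[Nt]}\fdd\gamma W_t$, where
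\[
\gamma^2=(\sigma_1+\sigma_2)K_\infty'(0)^2c_{L,h},\qquad c_{L,h}=\frac{\int_0^{1/2}(1-g_L(y))^2g_h(y)\,dy}{\int_0^{1/2}g_h(y)\,dy}.
\]
If $g_h$ is not integrable at $0$, the constant is $c_{L,h}=1$.
\end{theorem}

Condition ({\bf T1}), which \cite{XXY} also imposes in this theorem, is not needed.

\medskip
\noindent{\bf Region II. $\alpha\beta=2$ and $\beta\ge1$, short memory.}

\begin{theorem}[{\cite[Theorem 1.4]{XXY}}]\label{thm4}
Let $\alpha\beta=2$, $\beta\ge1$ and $\sum_ja_j^{\alpha/2}H^{1/2}(1/a_j)<\infty$. Then $N^{-1}\Var S_N$ has a finite limit $\theta^2$, and $N^{-1/2}S_{[Nt]}\fdd|\theta|W_t$.
\end{theorem}

\begin{remark}
In Region II we shorten known arguments. The proofs of Theorems~\ref{thm2} and~\ref{thm3} keep the outline of \cite{Sur,LXX,XXY}. The proof of Theorem~\ref{thm4} uses the martingale approximation of Gordin \cite{Gordin} and Hannan \cite{Hannan}; compare \cite{Wu}.
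\end{remark}

\noindent{\bf Organization.} Sections~\ref{S:app} and~\ref{S:1} contain the entire proof of Theorem~\ref{thm1}. Sections~\ref{S:2}--\ref{S:4} treat Region~II.

\section{Approximations of $S_N$}\label{S:app}

The letter $C$ denotes constants that do not depend on the indices $j,k,m,n,M,N$. We use the following standard facts on regular variation \cite[Chapter 1]{BGT}.
\begin{itemize}
\item \emph{Karamata's theorem.} Let $r_j>0$ be regularly varying of index $\rho$. Then $\sum_{j\le m}r_j\sim mr_m/(\rho+1)$ if $\rho>-1$, and $\sum_{j>m}r_j\sim mr_m/|\rho+1|$ if $\rho<-1$. If $\rho=-1$, then $\sum_{j\le m}r_j$ is slowly varying and $mr_m=o(\sum_{j\le m}r_j)$. The same holds for integrals.
\item \emph{Uniform convergence and Potter's bound.} For slowly varying $\ell$, $\ell(sx)/\ell(x)\to1$ locally uniformly in $s>0$. For each $\delta>0$ and all large $x,y$, we have $\ell(y)/\ell(x)\le2\max(x/y,y/x)^\delta$.
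\end{itemize}
The sequence $q_j=a_j^\alpha H(1/a_j)$ is regularly varying of index $-\alpha\beta$. By \eqref{tail} and Karamata's theorem, or by \eqref{H} if $\alpha=2$,
\begin{equation}\label{q}
\E[1\wedge(a_j\eps)^2]\le Cq_j.
\end{equation}
We also use the following identity, valid for any sequence $(\zeta_k)$ and all $j,M\ge1$:
\begin{equation}\label{shift}
\sum_{n=1}^M\zeta_{n-j}-\sum_{n=1}^M\zeta_n=\sum_{k=1-j}^0\zeta_k-\sum_{k=M-j+1}^M\zeta_k.
\end{equation}

Let $\cF_k=\sigma(\eps_i:i\le k)$, and define
\begin{gather*}
K_m(x)=\E K\Big(x+\sum_{j\le m}a_j\eps_{-j}\Big),\qquad Y_{n,m}=\sum_{j>m}a_j\eps_{n-j},\\
P_{n,j}=\E[K(X_n)\,|\,\cF_{n-j}]-\E[K(X_n)\,|\,\cF_{n-j-1}].
\end{gather*}
By independence, $\E[K(X_n)\,|\,\cF_{n-m-1}]=K_m(Y_{n,m})$. For fixed $j$, the variables $P_{n,j}$ are stationary martingale differences in $n$.

\begin{lemma}\label{smooth}
{\rm(i)} There is $m_0$ such that $K_m$, $K_m'$ and $K_m''$ are bounded on $\R$, uniformly in $m_0\le m\le\infty$. Moreover, $K_m'(0)\to K_\infty'(0)$.

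{\rm(ii)} $K(X_n)\in L^2$, and $\|P_{n,j}\|_2\le Cq_j^{1/2}$ for all $j\ge1$.
\end{lemma}

\begin{proof}
Let $\phi_m(u)=\prod_{j\le m}\phi_\eps(a_ju)$ and $m_0=\lceil4/\delta_0\rceil$. By ({\bf A2}), $|\phi_m(u)|\le C(1+|u|)^{-4}$ for $m_0\le m\le\infty$. So $\sum_{j\le m}a_j\eps_{-j}$ has a bounded density, given by Fourier inversion. In particular $K(X_n)\in L^2$, and by Fubini's theorem
\[
K_m(x)=\frac1{2\pi}\int_\R e^{\iota ux}\widehat K(u)\phi_m(u)\,du,\qquad \widehat K(u)=\int_\R e^{-\iota uz}K(z)\,dz.
\]
Since $\widehat K$ is bounded, (i) follows by dominated convergence.

For $j>m_0$ we have $P_{n,j}=V-\E[V\,|\,\cF_{n-j-1}]$, where
\begin{equation}\label{V}
V=K_{j-1}(Y_{n,j}+a_j\eps_{n-j})-K_{j-1}(Y_{n,j}).
\end{equation}
By (i), $|V|\le C(1\wedge|a_j\eps_{n-j}|)$, so \eqref{q} gives (ii). The finitely many $j\le m_0$ affect only the constant.
\end{proof}

For the rest of this section, $1<\alpha<2$ and $\beta=1$. Put $\psi(x)=x^2\wedge|x|$. The next lemma is the usual truncation estimate for independent sums.

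\begin{lemma}\label{mom}
For all $k\ge1$ and real $w_1,\dots,w_k$, we have $\E Y_{n,k}=0$ and
\[
{\rm(i)}\ \ \E\psi(Y_{n,k})\le Ckq_k,\qquad
{\rm(ii)}\ \ \E\Big|\sum_{i=1}^kw_i\eps_i\Big|\le Cb_k\max_i|w_i|,\qquad
{\rm(iii)}\ \ \E|Y_{n,k}|\le Ca_kb_k.
\]
\end{lemma}

\begin{proof}
Let $\zeta_i$ be finitely many independent centered variables. Write $\sum\zeta_i=V_1+V_2$, where $V_1$ and $V_2$ are the centered versions of $\sum\zeta_i1_{\{|\zeta_i|\le1\}}$ and $\sum\zeta_i1_{\{|\zeta_i|>1\}}$. Considering which of $|V_1|$, $|V_2|$ is larger gives $\psi(V_1+V_2)\le4V_1^2+2|V_2|$. Hence
\[
\E\psi\Big(\sum\zeta_i\Big)\le4\sum\E[\zeta_i^2;|\zeta_i|\le1]+4\sum\E[|\zeta_i|;|\zeta_i|>1]=4\sum\E\psi(\zeta_i).
\]
By Karamata's theorem, $\E\psi(\eps/x)\le Cx^{-\alpha}h(x)$ for large $x$. Fatou's lemma therefore gives $\E\psi(Y_{n,k})\le C\sum_{j>k}q_j\le Ckq_k$, which is (i).

For (ii) we may assume $\max|w_i|=1$. Since $|x|\le1+\psi(x)$,
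\[
b_k^{-1}\E\Big|\sum_{i=1}^k w_i\eps_i\Big|\le1+4k\,\E\psi(\eps/b_k)\le C.
\]

By (ii), the terms of $Y_{n,k}$ with $2^ik<j\le2^{i+1}k$ have a sum of $L^1$ norm at most $Ca_{2^ik}b_{2^ik}$. These bounds decay geometrically, because $a_{2k}b_{2k}/(a_kb_k)\to2^{1/\alpha-1}<1$. Summing over $i\ge0$ proves (iii) and $\E Y_{n,k}=0$.
\end{proof}

\begin{proposition}\label{key}
For $m_0\le m\le N$ and $M\ge1$,
\[
\E\big|S_M-K_m'(0)\big(L(N)-L(m)\big)U_M\big|\le C\Big(m\sqrt{Mq_m}+mMq_m+(M+N)a_Nb_N\Big).
\]
\end{proposition}

\begin{proof}
Let $\Delta_n=K_m(Y_{n,m})-K_m(0)-K_m'(0)Y_{n,m}$. We have $K(X_n)-K_m(Y_{n,m})=\sum_{j\le m}P_{n,j}$ and $\E Y_{n,m}=0$, so
\[
S_M=\sum_{j=1}^m\sum_{n=1}^MP_{n,j}+\sum_{n=1}^M(\Delta_n-\E\Delta_n)+K_m'(0)\sum_{n=1}^MY_{n,m}.
\]
The three terms produce the three errors in the statement.

By orthogonality in $n$ and Lemma~\ref{smooth}(ii), the first term has $L^2$ norm at most
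\[
C\sqrt M\sum_{j\le m}q_j^{1/2}\le Cm\sqrt{Mq_m},
\]
since $q_j^{1/2}$ has index $-\alpha/2>-1$.

The bounds on $K_m'$ and $K_m''$ give $|\Delta_n|\le C\psi(Y_{n,m})$. By Lemma~\ref{mom}(i), the second term has $L^1$ norm at most $CMmq_m$.

For the third term, $K_m'(0)$ is bounded and
\[
\sum_{n=1}^MY_{n,m}-\big(L(N)-L(m)\big)U_M=\sum_{j=m+1}^Na_j\Big(\sum_{n=1}^M\eps_{n-j}-U_M\Big)+\sum_{n=1}^MY_{n,N}.
\]
By \eqref{shift} and Lemma~\ref{mom}(ii),(iii), this has $L^1$ norm at most $C\sum_{j\le N}a_jb_j+CMa_Nb_N$. Finally, $\sum_{j\le N}a_jb_j\le CNa_Nb_N$, since $a_jb_j$ has index $1/\alpha-1>-1$.
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{S:1}

Take $m=\lceil A_N\rceil$ and put $\lambda_N=L(N)-L(m)$. It remains to check that the errors in Proposition~\ref{key} are $o(A_N)$. The comparison of $\ell$ with $\lambda_N$ below is that of \cite[Lemma 3.1]{XXY}, and we include its proof.

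\begin{lemma}\label{scale}
As $N\to\infty$, we have $m\sim A_N\sim b_N\lambda_N\to\infty$, $Na_Nb_N=o(A_N)$ and $Nq_m\to0$.
\end{lemma}

\begin{proof}
By continuity, $A_N=b_N(L(N)-L(A_N))$. This rules out a bounded subsequence of $A_N$, and it gives $A_N\le b_NL(N)=o(N)$. So for each fixed integer $k\ge2$ and all large $N$,
\[
\lambda_N\ge\sum_{m<j\le km}a_j\sim\ell(m)\ln k,\qquad \lambda_N\ge\sum_{N/k<j\le N}a_j\sim\ell(N)\ln k.
\]
Thus $\ell(m)+\ell(N)=o(\lambda_N)$. Since $0\le A_N/b_N-\lambda_N\le a_m\le\ell(m)$, we get $A_N\sim b_N\lambda_N$. It follows that $Na_Nb_N=\ell(N)b_N=o(A_N)$ and $a_mb_N\sim\ell(m)/\lambda_N\to0$. By Potter's bound,
\[
Nq_m\sim(a_mb_N)^\alpha\,\frac{h(1/a_m)}{h(b_N)}\le2(a_mb_N)^{\alpha/2}\longrightarrow0.\qedhere
\]
\end{proof}

\noindent{\bf Proof of Theorem \ref{thm1}}: Fix $t>0$ and let $M=[Nt]$. Proposition~\ref{key} and Lemma~\ref{scale} give
\[
\E\Big|\frac{S_M}{A_N}-K_m'(0)\frac{b_N\lambda_N}{A_N}\cdot\frac{U_M}{b_N}\Big|\longrightarrow0.
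\]
Here $K_m'(0)b_N\lambda_N/A_N\to K_\infty'(0)$, and $\E|U_M|/b_N$ is bounded by Lemma~\ref{mom}(ii). This proves \eqref{L1}. Applying \eqref{L1} at finitely many times and using \eqref{iid} proves the theorem.\qed

\section{Proof of Theorem \ref{thm2}}\label{S:2}

From now on $\alpha\beta=2$. We use the inequality of von Bahr and Esseen \cite{vBE}: for independent centered $\zeta_i$ and $1\le r\le2$,
\begin{equation}\label{vbe}
\E\Big|\sum\zeta_i\Big|^r\le2\sum\E|\zeta_i|^r.
\end{equation}
For $0<r\le1$ it holds without centering, by subadditivity. Put
\[
G(x)=K_\infty(x)-K_\infty(0),\qquad \xi_{k,j}=G(a_j\eps_k)-\E G(a_j\eps),\qquad T_M=\sum_{n=1}^M\sum_{j\ge1}\xi_{n-j,j}.
\]
The inner series converges in $L^2$, since its terms are independent and $\|\xi_{k,j}\|_2^2\le Cq_j$. The next two lemmas are used again in Section~\ref{S:3}. The first is a case of \cite[Proposition 3.1]{LXX}, and the second is a form of the classical normal convergence criterion.

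\begin{lemma}\label{ST}
$\|S_M-T_M\|_2\le C\sqrt M$.
\end{lemma}

\begin{proof}
Reverse martingale convergence and the zero--one law give
\begin{equation}\label{proj}
K(X_n)-\E K(X_n)=\sum_{j\ge1}P_{n,j}\qquad\text{in }L^2.
\end{equation}
For fixed $j$, the variables $P_{n,j}-\xi_{n-j,j}$ are stationary martingale differences. So it suffices to show that their $L^2$ norms are summable in $j$.

Let $v_j=\|1\wedge|Y_{0,j}|\|_2$ and $j>m_0$. We have $K_\infty(x)=\E K_{j-1}(x+Y_{0,j-1})$. By Lemma~\ref{smooth}(i), the function $x\mapsto K_{j-1}(x+y)-K_\infty(x)$ and its derivative are therefore bounded by $C((1\wedge|y|)+v_{j-1})$. With $V$ as in \eqref{V}, this gives
\[
|V-G(a_j\eps_{n-j})|\le C\big(1\wedge|a_j\eps_{n-j}|\big)\big((1\wedge|Y_{n,j}|)+v_{j-1}\big).
\]
The two factors are independent. Centering given $\cF_{n-j-1}$ yields $\|P_{n,j}-\xi_{n-j,j}\|_2\le Cq_j^{1/2}(v_j+v_{j-1})$. Fix $p\in(1/\beta,\alpha)$. By \eqref{vbe}, $v_j^2\le\E|Y_{0,j}|^p\le C\sum_{i>j}a_i^p=j^{1-\beta p+o(1)}$. Since $q_j^{1/2}=j^{-1+o(1)}$, the norms are summable.
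\end{proof}

\begin{lemma}\label{clt}
Let $\zeta_N=z_N(\eps)$ be integrable. Suppose that, for every $\delta>0$,
\[
\sqrt N\,\E\zeta_N\to0,\qquad N\E[|\zeta_N|;|\zeta_N|>\delta]\to0,\qquad N\E[\zeta_N^2\wedge1]\to\gamma^2.
\]
Then $\sum_{n=1}^{[Nt]}(z_N(\eps_n)-\E\zeta_N)\fdd\gamma W_t$.
\end{lemma}

\begin{proof}
For $0<\delta<1$,
\[
\big|e^{\iota ux}-1-\iota ux+\tfrac12u^2(x^2\wedge1)\big|\le C_u\big(\delta(x^2\wedge1)+|x|1_{\{|x|>\delta\}}\big).
\]
Hence $\E e^{\iota u\zeta_N}=1+\iota u\E\zeta_N-(\gamma^2u^2/2+o(1))/N$. Since $(\E\zeta_N)^2=o(1/N)$, we get $N\ln\E e^{\iota u(\zeta_N-\E\zeta_N)}\to-\gamma^2u^2/2$. The sums have independent increments, so the claim follows.
\end{proof}

\noindent{\bf Proof of Theorem \ref{thm2}}: Let $\nu=1$ in case (a) and $\nu=2$ in case (b). Then $|G(x)|\le C(1\wedge|x|^\nu)$ and $\nu\beta>1$, so $F(x)=\sum_{j\ge1}G(a_jx)$ is locally bounded.

\smallskip\noindent{\bf Step 1} We reduce to an i.i.d.\ sum. Let $r=\max(1,\alpha/\nu)<2$. Since $r\nu\ge\alpha$, we have $\E|G(a_j\eps)|^r\le C_pa_j^p$ for each $p\in(0,\alpha)$. Thus $\|G(a_j\eps)\|_r\le j^{-2/r+o(1)}$, and $F(\eps)$ is integrable. Applying \eqref{vbe} to the shorter side of \eqref{shift}, we obtain
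\[
\Big\|T_M-\sum_{n=1}^M\big(F(\eps_n)-\E F(\eps)\big)\Big\|_r\le C\sum_{j\ge1}(j\wedge M)^{1/r}\|G(a_j\eps)\|_r\le M^{1-1/r+o(1)}=o(\sqrt M).
\]
Also $\sqrt N=o(A_N)$, because $\overline H\to\infty$. By Lemma~\ref{ST}, it suffices to verify the conditions of Lemma~\ref{clt} for $z_N=F/A_N$. The first of them is now clear.

\smallskip\noindent{\bf Step 2} We find the growth of $F$. We may take $\kappa<1$ in ({\bf T1}). With $y=x^{1/\beta}$ we have $R(x)=y\ell^{1/\beta}(y)$, and so
\[
|\ln\ell(R(x))-\ln\ell(y)|\le C(\ln y)^{-\kappa}|\ln\ell(y)|\le C(\ln y)^{1-2\kappa}\to0.
\]
Hence $xR(x)^{-\beta}\ell(R(x))\to1$, and $xa_{\lceil sR(x)\rceil}\to s^{-\beta}$ for each $s>0$. Choose $\beta'\in(1/\nu,\beta)$. By Potter's bound, $xa_{\lceil sR(x)\rceil}\le Cs^{-\beta'}$ for $s\ge1$ and large $x$. Dominated convergence gives
\[
\frac{F(\pm x)}{R(x)}=\int_0^\infty G\big(\pm xa_{\lceil sR(x)\rceil}\big)\,ds\longrightarrow C_K^\pm.
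\]

\smallskip\noindent{\bf Step 3} For $c>0$, the event $\{\eps>R^\leftarrow(x/c)\}$ has probability $(\sigma_2c^2+o(1))Q(x)$. For large $x$, it contains $\{|F(\eps)|>x,\ \eps>0\}$ if $c>|C_K^+|$, and is contained in that event if $c<|C_K^+|$. The same argument applies to $\eps<0$, so
\[
\P(|F(\eps)|>x)=(\gamma^2/2+o(1))Q(x).
\]
Karamata's theorem and $\overline H\to\infty$ now give the other two conditions:
\begin{gather*}
N\E[|\zeta_N|;|\zeta_N|>\delta]\le C_\delta NQ(A_N)\sim C_\delta\frac{A_N^2Q(A_N)}{\overline H(A_N)}\to0,\\
N\E[\zeta_N^2\wedge1]=\frac{2N}{A_N^2}\int_0^{A_N}x\,\P(|F(\eps)|>x)\,dx\to\gamma^2.
\end{gather*}
The theorem follows.\qed

\section{Proof of Theorem \ref{thm3}}\label{S:3}

We first record some consequences of ({\bf T2}). The increasing function $L$ tends to infinity, since otherwise $g_L=1$. As $H$ is positive and nondecreasing, this gives $\sum_ja_jH^{1/2}(1/a_j)=\infty$ and $\sqrt N=o(A_N)$. The function $g_L$ is nondecreasing and $g_L(y^k)=g_L(y)^k$, so it extends continuously by $g_L(0)=0$.

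By the characterization theorem \cite[Theorem 1.4.1]{BGT}, $v\mapsto h(e^v)$ is regularly varying of some index $\rho$, and $g_h(y)=y^\rho$. Since
\[
H(e^v)=\frac2{\sigma_1+\sigma_2}\int_{-\infty}^ve^{2w}\P(|\eps|>e^w)\,dw,
\]
Karamata's theorem shows that $h=o(H)$ and that $H(e^v)$ is regularly varying of index $\tau=\max(\rho+1,0)$. As $\ln b_N\sim\frac12\ln N$, it follows that
\begin{equation}\label{Hratio}
H(N^y)/H(b_N)\to(2y)^\tau\qquad\text{for every }y>0.
\end{equation}

Put $F_N(x)=\sum_{j\le N}G(a_jx)$ and $y_N(x)=\ln(1\vee|x|)/\ln N$.

\begin{lemma}\label{FN}
Uniformly in $0<|x|\le b_N$,
\[
\frac{F_N(x)}{xL(N)}=K_\infty'(0)\big(1-g_L(y_N(x))\big)+o(1).
\]
\end{lemma}

\begin{proof}
Passing to subsequences, we may consider $x=x_N$ with $y_N(x_N)\to y\in[0,1/2]$. Fix $\delta\in(0,1/2)$, and let $k=[|x_N|]$ and $k'=[N^{y+\delta}]$. By the monotonicity of $L$ and the continuity of $g_L$, we have $L(k)/L(N)\to g_L(y)$ and $L(k')/L(N)\to g_L(y+\delta)$.

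Since $G$ is bounded and Lipschitz, the terms with $j\le k'$ contribute at most $C|x_N|(1+L(k')-L(k))$ in absolute value. For $j>k'$ we have $a_jx_N\to0$ uniformly. So the remaining terms sum to $(K_\infty'(0)+o(1))x_N(L(N)-L(k'))$. Divide by $x_NL(N)$, let $N\to\infty$, and then let $\delta\downarrow0$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{thm3}}: Let $M=[Nt]$. Use \eqref{shift} for $j\le N$, and the triangle inequality in $n$ for $j>N$. This gives
\[
\Big\|T_M-\sum_{n=1}^M\big(F_N(\eps_n)-\E F_N(\eps)\big)\Big\|_2\le C\sum_{j\le N}\sqrt{jq_j}+CM\Big(\sum_{j>N}q_j\Big)^{1/2}\le C_tN^{3/2}q_N^{1/2}.
\]
By \eqref{Hratio}, $H(1/a_N)\le CH(b_N)$, so the right side is $O(\ell(N)b_N)=o(A_N)$. By Lemma~\ref{ST}, it suffices to verify the conditions of Lemma~\ref{clt} for $z_N=F_N/A_N$.

We have $\E\eps=0$ and $|G(x)-G'(0)x|\le C\psi(x)\le C|x|^{3/2}$. Hence $|\E F_N(\eps)|\le C\sum_ja_j^{3/2}<\infty$, which gives the first condition. The second follows from $|\zeta_N|\le C|\eps|/b_N$ and
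\[
Nb_N^{-1}\E[|\eps|;|\eps|>\delta b_N]\le C_\delta\,h(b_N)/H(b_N)\to0.
\]
These two bounds also show that $N\E[\zeta_N^2\wedge1]=N\E[\zeta_N^2;|\eps|\le b_N]+o(1)$.

Define the measures $\mu_N(B)=Nb_N^{-2}\,\E[\eps^2;\,|\eps|\le b_N,\ y_N(\eps)\in B]$. By \eqref{H} and \eqref{Hratio}, their total masses tend to $\sigma_1+\sigma_2$, and $\mu_N[0,y]\to(\sigma_1+\sigma_2)(2y)^\tau$ for $0<y<1/2$. So $\mu_N/(\sigma_1+\sigma_2)$ converges weakly to a probability measure on $[0,1/2]$. The limit has density proportional to $g_h$ if $\rho>-1$, and is the point mass at $0$ otherwise. By Lemma~\ref{FN},
\[
N\E[\zeta_N^2;|\eps|\le b_N]=K_\infty'(0)^2\int(1-g_L)^2\,d\mu_N+o(1)\longrightarrow\gamma^2.
\]
This is the third condition.\qed

\section{Proof of Theorem \ref{thm4}}\label{S:4}

By Lemma~\ref{smooth}(ii) and the hypothesis, $\sum_j\|P_{0,j}\|_2<\infty$. Hence $d_k=\sum_{j\ge1}P_{k+j,j}$ defines stationary, square integrable martingale differences. They are ergodic, being functions of shifts of an i.i.d.\ sequence. By \eqref{proj}, \eqref{shift} and dominated convergence,
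\[
M^{-1/2}\Big\|S_M-\sum_{k=1}^Md_k\Big\|_2\le2\sum_{j\ge1}\Big(\frac{j\wedge M}M\Big)^{1/2}\|P_{0,j}\|_2\longrightarrow0.
\]
Thus $N^{-1}\Var S_N\to\theta^2:=\E d_0^2$. Stationary ergodic martingale differences of variance $\theta^2$ satisfy $N^{-1/2}\sum_{k=1}^{[Nt]}d_k\fdd|\theta|W_t$ \cite[Theorem 23.1]{Bil}, and the theorem follows.\qed

\end{document}
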